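# How quick, how cheap? The exact frontier in dynamic markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the dynamic clearing game of Mertikopoulos, Nax and Pradelski, a social planner weighs the waiting time of randomly arriving agents against the cost of matching them. Their 'no free lunch' theorem says that no threshold schedule is within a constant factor of the optimum in both objectives. We determine the trade-off itself, over all schedules, with exact leading constants when costs have a common rate. If each couple keeps its cost, a finite waiting ratio forces a matching ratio of order at least $\sqrt A$ after $A$ matches. A finite matching ratio forces asymptotically as much waiting as never matching anyone. If costs are redrawn, the trade-off is governed by an integral test. In both cases the frontier is attained by matching the cheapest couple at times that depend on head counts alone. We also characterize the cost distributions that admit a free lunch.

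## 1. Introduction

An employment bureau that holds back a vacancy may later find a better candidate for it, but everyone on its books waits in the meantime. The same tension arises on ride-hailing platforms and in organ exchanges. A planner who runs such a market has two aims:

1. To keep the number of waiting agents small.
2. To form couples at a low cost.

Once these aims are known to conflict, the question becomes quantitative: *for a given amount of waiting, what is the least cost that any schedule can achieve?*

**Related work.** Our starting point is the dynamic clearing game of Mertikopoulos, Nax and Pradelski (2020), henceforth MNP. They compare matching cost with that of a patient planner, and waiting time with that of a greedy one. Their Theorem 2 states that the two ratios cannot both be bounded. Its proof treats schedules that form the $k$-th couple when $f(k)$ agents are on the short side, for $f$ in a Hardy class. Among these, they find a balanced schedule with both ratios of order $(\log A)^{1/3}$.

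Their estimates treat all costs as fresh at each matching event. This is exact if costs are redrawn. It fails if a couple keeps its cost, because the cheap couples have already left. We solve both versions.

A second strand asks when it pays to thicken a market; see Akbarpour, Li and Oveis Gharan (2020) and Baccara, Lee and Yariv (2020). Blanchet et al. (2022) analyze population and utility thresholds in a market with abandonment, among policies that match agents on arrival. Liu, Zhang and Zhang (2026) let costs depend on queue lengths, and give a 2-competitive rule for the sum of the two objectives on finite balanced instances. These results do not determine the frontier of the clearing game.

We borrow two ideas. Anderson et al. (2017) show, in a barter market with binary compatibilities, that greedy two-way matching is asymptotically optimal. Their constant $\log 2$ arises because half of the agents must find a partner among those already waiting. Our lower bound for fixed costs applies this observation at every cost level, in a market with a fluctuating imbalance. Our upper bound reflects the fact that a queue serving its best task first develops a critical priority level (Barabási, 2005; Formentin and Swart, 2015).

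**Contributions of the paper.** First, we prove a quantitative no free lunch theorem for *every* schedule, with no regularity assumption (Theorem 2). Its bounds have the optimal order.

Second, we find the exact frontier (Theorems 4 and 5). It runs from just above the waiting time of the greedy schedule to just below that of never matching. When the waiting ratio diverges, the threshold schedules of MNP are asymptotically optimal among all schedules. When it is finite, we give an optimal schedule whose reserve of agents shrinks as the imbalance grows. We also disprove a conjecture of MNP on subcritical schedules (Proposition 6).

Finally, we solve the balanced planner's problem with sharp constants (Theorem 7), and give necessary and sufficient conditions for a free lunch under general costs (Theorem 8).

**Paper outline.** Section 2 sets up the model and Section 3 establishes the trade-off. Section 4 describes the frontier, Section 5 the balanced planner, and Section 6 general costs. Section 7 concludes. The appendices prove Theorems 4 and 5.

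## 2. The model

**The dynamic clearing game.** Agents $1,2,\dots$ arrive at the times $\tau_1<\tau_2<\cdots$ of a Poisson process of rate 1. A fair coin makes each a client or a provider. Matching the $i$-th client with the $j$-th provider costs $w_{ij}\sim\exp(\lambda_{ij})$, and both then leave. Costs are independent of each other and of the arrivals. The rates are arbitrary numbers in $[\underline\lambda,\overline\lambda]\subset(0,\infty)$.

**The social planner.** A *clearing schedule* may use the entire past and private randomness, and may match any number of couples at any time. We consider two versions of the game.

- **(F) Fixed costs.** Each $w_{ij}$ is drawn once and is revealed when the later of the two agents arrives.
- **(R) Redrawn costs.** The planner triggers a matching event and announces a positive number of couples. Fresh costs are then drawn, and the planner selects that many couples.

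Let $\operatorname{cost}(A)$ be the expected cost of the first $\lfloor A\rfloor$ matches, or of all matches if there are fewer. Let
$$\operatorname{wait}(T)=\mathbb E\int_0^T R(\tau)\,d\tau,$$
where $R(\tau)$ is the number of waiting agents. Never matching gives $\operatorname{wait}(T)=T^2/2$.

**Notation.** *Period* $n$ is the interval $[\tau_n,\tau_{n+1})$. At its end, $X_n$ clients and $Y_n$ providers are waiting. Put $R_n=X_n+Y_n$ and $S_n=X_n-Y_n$, with $R_0=0$. Under any schedule, $S_n$ is a simple random walk. The number of matches so far is $A_n=(n-R_n)/2$, which is at most $N_n=(n-|S_n|)/2$.

Let $\Gamma_n$ be the expected cost incurred in periods $1,\dots,n$, so that $\Gamma_n\le\operatorname{cost}(n/2)$. Let $W_n=\sum_{k=1}^n\mathbb ER_{k-1}$. The compensation formula for the Poisson process gives $\operatorname{wait}(T)=\mathbb E\sum_kR_{k-1}\mathbf 1\{\tau_k\le T\}$. Since $R_k\le k$, Chernoff bounds for $\tau_k$ yield
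$$W_{\lfloor(1-\varepsilon)T\rfloor}-o(1)\le\operatorname{wait}(T)\le W_{\lceil(1+\varepsilon)T\rceil}+o(1)\tag{1}$$
for each fixed $\varepsilon\in(0,1)$, uniformly over schedules.

## 3. The trade-off between waiting and matching

**Single-minded social planners.** The *greedy* schedule matches the cheapest couple as soon as one exists. The *patient* schedule waits for $A$ clients and $A$ providers, then forms a cheapest set of $A$ couples.

We use a theorem of Linusson and Wästlund (2004) and of Nair, Prabhakar and Sharma (2005). In an $x\times y$ array of independent $\exp(1)$ costs, the cheapest matching of size $k\le\min\{x,y\}$ has expected cost
$$\Pi(k,x,y)=\sum_{i,j\ge0,\ i+j<k}\frac1{(x-i)(y-j)},\qquad\text{and}\qquad \Pi(k,k,k)=\sum_{i=1}^k\frac1{i^2}.$$

Throughout, $Z$ is the absolute value of a standard normal variable and $b_0=\mathbb EZ=\sqrt{2/\pi}$. The next statement supplies the exact constants for Proposition 1 of MNP.

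**Proposition 1.** *The two benchmarks satisfy*
$$\frac{\pi^2}{6\overline\lambda}-o(1)\le\operatorname{cost}_{\rm patient}(A)\le\frac{\pi^2}{6\underline\lambda},\qquad\operatorname{wait}_{\rm greedy}(T)\sim\tfrac23b_0T^{3/2}.$$

*Proof.* By stochastic domination it suffices to treat unit rates. The upper bound follows from $\Pi(A,A,A)\le\pi^2/6$. The long side has $A+o(A)$ agents in probability. Hence, by Riemann sums and Fatou's lemma, the lower limit of the cost is at least
$$\iint_{u,v\ge0,\ u+v<1}\frac{du\,dv}{(1-u)(1-v)}=\frac{\pi^2}6.$$
Under the greedy schedule $\mathbb ER_n=\mathbb E|S_n|\sim b_0\sqrt n$, and (1) applies. ∎

**Multi-objective social planners.** Following MNP, define the *matching ratio* and the *waiting ratio* by
$$\alpha(A)=\frac{\operatorname{cost}(A)}{\operatorname{cost}_{\rm patient}(A)},\qquad\beta(T)=\frac{\operatorname{wait}(T)}{\operatorname{wait}_{\rm greedy}(T)}\ge1.$$
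A *free lunch* is a schedule for which both have a finite upper limit.

**Theorem 2 (No free lunch, sharp form).** *There are constants $c,C>0$, depending only on $\overline\lambda/\underline\lambda$, such that every schedule satisfies the following.*

*(F) If $\varepsilon\in(0,1)$, $T\ge T_0(\varepsilon)$ and $\operatorname{wait}(T)\le(1-\varepsilon)T^2/2$, then*
$$\alpha(T)\,\beta(T)\ge c\,\varepsilon^3\sqrt T.$$
*If $\alpha$ is bounded, then $\operatorname{wait}(T)\sim T^2/2$. Both claims hold even for a planner who knows all future arrivals and costs.*

*(R) For all integers $A\ge1$,*
$$\alpha(A)\ge c\int_1^A\frac{d\tau}{\tau\,\beta(\tau)^2}-C.$$

*Proof. Part 1: Fixed costs.* Suppose that $\mathbb P(w_{ij}<\theta)\le q$ for all $i,j$, and let $D>0$. On average, at most $TD/2$ client–provider pairs arrive by time $T$ and within time $D$ of each other. Any other couple matched by time $T$ contributes more than $D$ to the waiting time. So the expected number of matches made by time $T$ at a cost below $\theta$ is at most
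$$\min_{D>0}\Big\{\frac{qTD}2+\frac{\operatorname{wait}(T)}D\Big\}=\sqrt{2qT\operatorname{wait}(T)}.$$

If $M$ matches are made by time $T$, then $\operatorname{wait}(T)\ge T^2/2-2T\,\mathbb EM$. Hence $\mathbb EM\ge\varepsilon T/4$. Also $\mathbb E(M-\lfloor T\rfloor)^+=o(1)$, since $2M$ is at most the number of arrivals. Take
$$q=\frac{\varepsilon^2T}{128\operatorname{wait}(T)},$$
so that the square root above equals $\varepsilon T/8$. For each integer $0\le K\le T$ we obtain
$$\operatorname{cost}(T)-\operatorname{cost}(K)\ge\theta\,\big(\varepsilon T/8-K-o(1)\big).\tag{2}$$

For exponential costs we may take $\theta=q/\overline\lambda$. The first claim follows from the case $K=0$ and Proposition 1.

Now suppose that $\operatorname{wait}(T)\le(1-\varepsilon)T^2/2$ for arbitrarily large $T$. For these $T$ we have $\theta\ge\varepsilon^2/(64\overline\lambda T)$. So (2) gives $\operatorname{cost}(\infty)\ge\operatorname{cost}(K)+\varepsilon^3/(512\overline\lambda)$ for every $K$. This forces $\operatorname{cost}(\infty)=\infty$, which proves the second claim.

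*Part 2: Redrawn costs.* We first show that matching in batches does not help. By partial fractions,
$$\Pi(k,x,y)-\Pi(k-1,x-1,y-1)=\frac1{xy}+\sum_{i=1}^{k-1}\left[\frac{\frac1y-\frac1{x+y-k}}{x-i}+\frac{\frac1x-\frac1{x+y-k}}{y-i}\right]\ge\frac1{xy}.$$
View each batch as a succession of single matches, and let $(x,y)$ be the numbers waiting just before a match. Then
$$\overline\lambda\,\Gamma_n\ge\mathbb E\sum_{\text{matches in periods}\,\le n}\frac1{xy}.\tag{3}$$

Consider the potential $\Phi(R)=\sum_{j=0}^{R-1}2(j+2)^{-2}\le2$. An arrival that finds $R$ agents raises it by $2(R+2)^{-2}$. A match lowers it by at most $4/(x+y)^2\le1/(xy)$. Therefore
$$\overline\lambda\,\Gamma_n\ge2\sum_{k=0}^{n-1}\mathbb E(R_k+2)^{-2}-2.\tag{4}$$

For $m\ge1$ and $\tau\in[4m,8m]$, (1) gives $W_{2m}+2m=O(\beta(\tau)m^{3/2})$. By Jensen's inequality, for an absolute constant $c'>0$,
$$\sum_{m\le k<2m}\mathbb E(R_k+2)^{-2}\ge\frac{m^3}{(W_{2m}+2m)^2}\ge c'\int_{4m}^{8m}\frac{d\tau}{\tau\beta(\tau)^2}.$$
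Sum over $m=1,2,4,\ldots\le A$ and apply (4) with $n=2A$. ∎

## 4. The frontier between waiting time and matching cost

A *waiting profile* is a concave nondecreasing function $r:[0,\infty)\to[0,\infty)$ of one of two kinds:

- *critical*: $r(t)=b\sqrt t$ with $b>b_0$, in which case we set $\rho=0$;
- *supercritical*: $r(t)/\sqrt t\to\infty$ and $r(t)/t\to\rho\in[0,1)$.

A schedule *respects* $r$ if $\operatorname{wait}(T)\le(1+o(1))\int_0^Tr$. This restricts only the mean cumulative waiting time, and allows the market itself to fluctuate arbitrarily. The endpoints $b=b_0$ and $\rho=1$ correspond to greedy matching and to never matching.

**Overview of results.** The effective cost of a match, with $x$ clients and $y$ providers waiting, turns out to be
$$g_F(x,y)=\int_0^\infty\big(e^{-ux}+e^{-uy}-1\big)^+du\qquad\text{or}\qquad g_R(x,y)=\frac1{xy}.$$
These functions are homogeneous of degree $-\delta$, with $\delta=1$ under (F) and $\delta=2$ under (R). For example, $g_F(m,m)=(1-\log2)/m$. For $g=g_F$ or $g_R$, define $\Psi=\Psi_F$ or $\Psi_R$ by
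$$\Psi(b)=\min\big\{\mathbb E\,g(Z+\eta(Z),\eta(Z))\ :\ \eta>0,\ \ b_0+2\,\mathbb E\eta(Z)\le b\big\}.$$
Here $Z$ is the scaled imbalance, and the function $\eta$ is the scaled reserve kept on the short side. Also put
$$\kappa(\rho)=1-\rho+(1+\rho)\log\frac{1+\rho}2,\qquad\text{so that}\qquad\kappa(0)=1-\log2.$$

The frontier $\mathcal F_r(A)$ is given in Table 1.

| | Critical profile | Supercritical profile |
|---|---|---|
| Fixed costs | $\Psi_F(b)\sqrt{2A}$ | $\kappa(\rho)\int_1^{2A}r(t)^{-1}dt$ |
| Redrawn costs | $\frac12\Psi_R(b)\log A$ | $2\int_1^{2A}r(t)^{-2}dt$ |

*Table 1: The frontier $\mathcal F_r(A)$.*

The optimal reserve equalizes the marginal benefit $J=-(\partial_x+\partial_y)g$ of one more waiting pair.

**Lemma 3.** *For $b>b_0$ there is $h>0$ such that $\Psi(b)$ is attained by the solution $\eta$ of*
$$J(s+\eta(s),\eta(s))=h\qquad(s\ge0).$$
*This $\eta$ is positive, nonincreasing and 1-Lipschitz, and $b_0+2\mathbb E\eta(Z)=b$. The function $G(s)=g(s+\eta(s),\eta(s))$ is bounded and continuous.*

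*Proof.* Under (F), let $\theta(x,y)$ solve $e^{-\theta x}+e^{-\theta y}=1$. Then
$$J=\int_0^\theta u\,(e^{-ux}+e^{-uy})\,du\in[\theta^2/2,\ \theta^2],\qquad g\le\theta\le\sqrt{2J}.\tag{5}$$
Under (R), $J=(x+y)/(xy)^2\ge2g^{3/2}$.

In both cases $J$ is continuous and strictly decreasing in each argument, and $J(s+y,y)$ falls from $\infty$ to $0$ as $y$ runs over $(0,\infty)$. So each $h>0$ defines a unique $\eta$, and $G$ is bounded. Monotonicity of $J$ forces $\eta(s)$ to decrease and $s+\eta(s)$ to increase, which gives the Lipschitz bound.

As $h$ increases, $\mathbb E\eta(Z)$ falls continuously from $\infty$ to $0$. Choose $h$ so that the constraint is tight. Since $\eta(s)$ minimizes $y\mapsto g(s+y,y)+hy$ for each $s$, it is optimal. ∎

We now define the schedule $\mathtt{CS}_r$. Immediately after arrival $n$, it matches the cheapest waiting couple if this is needed to bring the number of matches up to the following value $A_n$.

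- For supercritical $r$, let $f(k)=\frac12r\big(\frac{2k}{1-\rho}\big)$. Take $A_n$ to be the largest integer $k\ge0$ with $k+f(k)\le N_n$, or $0$ if there is none. This is the schedule of MNP with threshold $f+1$.
- For critical $r$, take $A_n=\max_{1\le k\le n}\lfloor B_k\rfloor^+$, where
$$B_k=N_k-\sqrt k\,\eta\big(|S_k|/\sqrt k\big)-k^{0.49}.$$

The schedule uses only head counts and the ranking of costs. It does not need to know the rates.

**Formal statements.** The following two theorems hold under both (F) and (R), for every waiting profile $r$.

**Theorem 4.** *Every schedule that respects $r$ satisfies*
$$\operatorname{cost}(A)\ge(1-o(1))\,\mathcal F_r(A)/\overline\lambda-O(1).$$

**Theorem 5.** *The schedule $\mathtt{CS}_r$ satisfies $\operatorname{wait}(T)\sim\int_0^Tr$ and*
$$\operatorname{cost}(A)\le(1+o(1))\,\mathcal F_r(A)/\underline\lambda+O(1).$$

With a common rate, the bounds agree to leading order whenever $\mathcal F_r$ is unbounded, which is always the case under (F). For instance, with fixed unit-rate costs and $r(t)=bt^\gamma$, $\frac12<\gamma<1$, the optimal schedule has
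$$\operatorname{cost}(T/2)\cdot\operatorname{wait}(T)\sim\frac{1-\log2}{1-\gamma^2}\,T^2.$$
Theorem 5 also shows that both inequalities of Theorem 2 have the right order.

For the thresholds $f(k)=\lceil k^\gamma\rceil$ with $\gamma<\frac12$, MNP place the cost between the orders $A^{1/2-\gamma}$ and $A^{1-2\gamma}$. They conjecture that the upper bound is tight. In fact neither bound is.

**Proposition 6.** *Let $0\le\gamma<\frac12$, and form the $k$-th couple, the cheapest available, when $f(k)=\lceil k^\gamma\rceil$ agents are on the short side. Under (R) with unit rates,*
$$\operatorname{cost}(A)\sim\pi^{-1/2}A^{1/2-\gamma}\log A.$$
*For the greedy schedule ($\gamma=0$), the same holds under (F).*

*Proof.* The $k$-th match occurs when $N_n$ first reaches $N=k-1+f(k)\sim k$. The absolute imbalance $D_k$ at that moment has the law
$$\mathbb P(D_k=s)=\binom{2N+s-1}{N-1}2^{-(2N+s-1)}\qquad(s\ge0).$$
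The ratio of consecutive terms is $(2N+s)/(2N+2s+2)$. So these probabilities decrease in $s$, and they equal $(1+o(1))/\sqrt{\pi k}$ uniformly for $s\le\sqrt k/\log k$. The expected cost of the match is therefore
$$\frac1{f(k)}\,\mathbb E\frac1{f(k)+D_k}\sim\frac{(\frac12-\gamma)\log k}{\sqrt\pi\,k^{1/2+\gamma}}.$$
Sum over $k\le A$. The greedy schedule only ever compares the fresh costs of the newest agent, so for it (F) and (R) agree. ∎

## 5. A balanced social planner

A balanced planner wants the larger of the two ratios to be small. About $T/2$ couples can be formed by time $T$, so we compare $\alpha(T/2)$ with $\beta(T)$.

**Theorem 7.** *Suppose that all rates are equal. With the minimum taken over all schedules,*
$$\min\ \limsup_{T\to\infty}\frac{\max\{\alpha(T/2),\beta(T)\}}{T^{1/4}}=\left(\frac{144(1-\log2)}{7\sqrt{2\pi^3}}\right)^{1/2}\approx0.895\qquad\text{under (F)},$$
$$\min\ \limsup_{T\to\infty}\frac{\max\{\alpha(T/2),\beta(T)\}}{(\log T)^{1/3}}=\Big(\frac{18}\pi\Big)^{1/3}\qquad\text{under (R)}.$$

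*Proof.* Under (F), take $r(t)=bt^{3/4}$. By Proposition 1 and Theorems 4 and 5, $\mathtt{CS}_r$ has
$$\alpha(T/2)\sim\frac{24(1-\log2)}{\pi^2b}T^{1/4},\qquad\beta(T)\sim\frac{6b}{7b_0}T^{1/4}.$$
Under (R), take a profile with $r(t)\sim b\sqrt t(\log t)^{1/3}$. Then
$$\alpha(T/2)\sim\frac{36}{\pi^2b^2}(\log T)^{1/3},\qquad\beta(T)\sim\frac b{b_0}(\log T)^{1/3}.$$
Choosing $b$ to equate the two constants gives the stated values. A schedule with a smaller upper limit would respect $r$ and violate Theorem 4. ∎

Thus the order $(\log T)^{1/3}$ found by MNP is optimal among all schedules when costs are redrawn. With fixed costs the correct order is $T^{1/4}$.

## 6. Generalization

MNP also study a macroscopic model. There, a match made with $x$ clients and $y$ providers waiting costs $g(x,y)>0$, where $g$ is nonincreasing in each argument. A free lunch then means bounded total cost together with a finite waiting ratio. For $g(n,n)\asymp n^{-\delta}$ with $\delta>1$, their Theorem 6 finds one among threshold schedules exactly when $\delta>2$.

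We settle this question for every $g$ and all schedules. We also settle it for fixed costs with a general distribution, where the answer is different.

**Theorem 8.**

*(i) In the macroscopic model, a free lunch exists if and only if $\sum_nn\,g(n,n)<\infty$.*

*(ii) Let costs be fixed, i.i.d. and positive, with finite mean and quantile function $Q(u)=\inf\{t:\mathbb P(w\le t)\ge u\}$. A free lunch exists if and only if*
$$Q(u)=O\big(Q(u^2)\big)\quad\text{as }u\downarrow0.\tag{6}$$
*In that case the greedy schedule is one.*

Condition (6) fails whenever $\mathbb P(w\le t)\asymp t^d$ near zero, for any $d>0$. So for power laws, the window of opportunity found by MNP closes once couples keep their costs.

*Proof. (i)* Suppose that the series converges, and use the threshold $f(k)=\lceil\sqrt k\rceil$. The total cost is at most $2\sum_nn\,g(n,n)$. The waiting ratio is finite because $R_n\le|S_n|+2\lceil\sqrt n\rceil$.

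Conversely, a schedule with finite waiting ratio respects a critical profile, so Lemma 9 of Appendix A applies. By its part (a), the periods in $(4^j,4^{j+1}]$ contain $(\frac32+o(1))4^j$ matches on average. By its part (b) with $h_k=1$, the sum of $x+y$ over these matches has mean $O(8^j)$.

Hence, for a large fixed integer $K$, at most $4^j$ of them on average have $x+y>K2^j$. Bounded cost therefore implies $\sum_j4^jg(K2^j,K2^j)<\infty$. By Cauchy condensation, $\sum_nn\,g(n,n)<\infty$.

*(ii)* We have $\mathbb P(w<Q(u))\le u\le\mathbb P(w\le Q(u))$. We first show that, for large $A$,
$$\tfrac A4\,Q\big(\tfrac1{4A}\big)\le\operatorname{cost}_{\rm patient}(A)\le A\,Q(A^{-3/4})+o(1).\tag{7}$$
With probability at least $\frac12$, the long side has at most $2A$ agents. Given this, each short-side agent has no cost below $Q(\frac1{4A})$ with probability at least $\frac12$. This proves the lower bound.

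For the upper bound, take an $A\times A$ subarray and keep its off-diagonal entries of cost at most $Q(A^{-3/4})$. By Hall's theorem and a union bound, they fail to contain a perfect matching with probability at most
$$2\sum_{s\ge1}A^{2s}e^{-s(A-1)A^{-3/4}/2}=o(1/A).$$
On failure, use the diagonal, which is independent of that event and has mean cost $A\,\mathbb Ew$. This proves (7).

Suppose that a free lunch exists. Inequality (2) did not use the exponential law. With $\varepsilon=\frac12$ and $K=0$, it gives $\operatorname{cost}(A)\ge cA\,Q(cA^{-1/2})$ for some $c>0$ and all large $A$.

On the other hand, (7) gives $\operatorname{cost}(A)=O(A\,Q(A^{-3/4}))$. Here the term $o(1)$ is absorbed because $\operatorname{cost}(A)\ge\operatorname{cost}(1)>0$. Taking $A=\lfloor c^2/u^2\rfloor$ and using $\frac32>\sqrt2$, we find $Q(u)=O(Q(u^{\sqrt2}))$. Applying this twice gives (6).

Now assume (6). The $k$-th greedy match costs the minimum of $1+D_k$ fresh draws. By the proof of Proposition 6, $\mathbb P(D_k\le k^{1/4})=O(k^{-1/4})$. The minimum of $1+m$ draws has mean at most $Q(u)+(1-u)^m\,\mathbb Ew$. Using $u=k^{-1/8}$ for $k\ge\sqrt A$, we get
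$$\operatorname{cost}_{\rm greedy}(A)\le A\,Q(A^{-1/16})+O(A^{3/4}).$$
Iterating (6) gives $Q(A^{-1/16})=O(Q(\frac1{4A}))$. It also gives $Q(u)\ge(\log\frac1u)^{-a}$ for some $a$ and all small $u$. By (7), the greedy schedule has a finite matching ratio. ∎

## 7. Discussion

The severity of the quick-or-cheap dilemma depends on whether a couple keeps its cost. In a balanced market with $m$ agents per side, a match costs $1/m^2$ if costs are redrawn and about $(1-\log2)/m$ if they are not. With a common rate and unbounded cost, neither batching nor timing matches by past costs improves the leading term.

Three questions remain open here. For unequal rates, our bounds are exact for the best and worst arrays, but we do not compute the constant for a given array. For a planner who knows the future, Theorem 2 gives the order of the trade-off under (F) but not its constant. Finally, a frontier at the endpoints $b=b_0$ and $\rho=1$ would require second-order terms of the waiting time.

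## Appendix A. Proof of Theorem 4

Let $V_k$ be the sum, over the matches of period $k$, of the number of agents waiting just before the match. As before, batches are split into single matches. The next lemma does not depend on the cost model.

**Lemma 9.** *Suppose that a schedule respects $r$.*

*(a) $\mathbb ER_n^2=O(n\,r(n))$.*

*(b) For every fixed nonincreasing sequence $h_k\ge0$, both $\sum_{k\le n}h_k\mathbb ER_{k-1}$ and $2\sum_{k\le n}h_k\mathbb EV_k$ are at most*
$$(1+o(1))\sum_{k\le n}h_kr(k)+O(1).$$

*Proof.* Concavity gives $r(at)\le ar(t)$ for $a\ge1$. So (1) implies $W_n\le(1+o(1))\sum_{k\le n}r(k)$. Since $R_{n-i}\ge R_n-i$, we have $R_n^2\le2\sum_{k\le n}R_k$, and (a) follows.

An arrival raises $R^2$ by $2R+1$, and a match lowers it by $4R-4$. Hence $2\sum_{k\le n}V_k\le\sum_{k\le n}(R_{k-1}+2)$. Thus, for every $\varepsilon>0$, the partial sums of both $\mathbb ER_{k-1}$ and $2\mathbb EV_k$ are at most $(1+\varepsilon)\sum_{k\le n}r(k)+C_\varepsilon$ for all $n$. Summation by parts gives (b). ∎

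Rescale costs so that $\overline\lambda=1$. It suffices to prove $\Gamma_n\ge(1-o(1))\mathcal F_r(n/2)-O(1)$.

**A basic inequality for fixed costs.** Let $\xi_k$ be the least cost between agent $k$ and an agent waiting when $k$ arrives, with $\min\emptyset=\infty$. Fix $n$. Let $I_k$ indicate that $k$ is the later-arriving member of a couple matched in periods $1,\dots,n$.

That couple costs at least $\xi_k$, whenever it is formed. So for any $\theta_k\ge0$, the total cost is at least
$$\sum_{k\le n}\big[\theta_kI_k-(\theta_k-\xi_k)^+\big].$$
Also, for $m\le n$, the sum $\sum_{k\le m}I_k$ lies between $A_m$ and $m/2$. That is,
$$-\tfrac12R_m\le\sum_{k\le m}\big(I_k-\tfrac12\big)\le0.\tag{8}$$

Given the past before $\tau_k$, we have $\mathbb P(\xi_k>u)\ge\frac12(e^{-uX_{k-1}}+e^{-uY_{k-1}})$. Define
$$H_\theta(x,y)=\int_0^\theta(e^{-ux}+e^{-uy}-1)\,du,$$
which is convex in $(x,y)$. If $\theta_k$ is bounded and known before $\tau_k$, the conditional mean of $(\theta_k-\xi_k)^+$ is at most $\frac12\theta_k-\frac12H_{\theta_k}(X_{k-1},Y_{k-1})$. Therefore
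$$\Gamma_n\ge\frac12\sum_{k\le n}\mathbb EH_{\theta_k}(X_{k-1},Y_{k-1})+\mathbb E\sum_{k\le n}\theta_k\big(I_k-\tfrac12\big).\tag{9}$$

**Supercritical profiles, fixed costs.** Put $p=(1+\rho)/2$ and $\theta_k=2\log(1/p)/r(k)$. Let $\Lambda_n=\sum_{k\le n}1/r(k)$, which tends to infinity. The tangent plane at $x=y=r(k)/2$ gives
$$\tfrac12H_{\theta_k}(x,y)\ge\frac{2(1-p)+\log p}{r(k)}-a\,\frac{x+y-r(k)}{r(k)^2},$$
where $a=2\int_0^{\log(1/p)}ve^{-v}dv$. By Lemma 9(b), the first term of (9) is at least $(2(1-p)+\log p-o(1))\Lambda_n$.

By (8) and summation by parts, the second term of (9) is at least
$$-\tfrac12\sum_{k<n}(\theta_k-\theta_{k+1})\,\mathbb ER_k-\tfrac12\theta_n\mathbb ER_n.$$
By Lemma 9(a), $\theta_n\mathbb ER_n=O(\sqrt{n/r(n)})=O(\sqrt{\Lambda_n})$. Since $1/r$ is convex, $h_k=\theta_k-\theta_{k+1}$ is nonincreasing. Moreover,
$$h_kr(k)=\theta_{k+1}\big(r(k+1)-r(k)\big)=(\rho+o(1))\,\theta_{k+1}.$$
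Using $R_k\le R_{k-1}+1$ and Lemma 9(b), the second term is thus at least $(\rho\log p-o(1))\Lambda_n$. The two coefficients add up to $\kappa(\rho)$.

**Supercritical profiles, redrawn costs.** Insert the tangent bound
$$(R_{k-1}+2)^{-2}\ge r(k)^{-2}-2r(k)^{-3}\big(R_{k-1}+2-r(k)\big)$$
into (4), and apply Lemma 9(b) with $h_k=r(k)^{-3}$. This gives $\Gamma_n\ge(2-o(1))\sum_{k\le n}r(k)^{-2}-O(1)$.

**Critical profiles.** The point of tangency must now follow the imbalance, and we freeze it on blocks. Let $n_j=j^5$. Block $j$ is $(n_j,n_{j+1}]$, of length $L_j\asymp n_j^{4/5}$. Since $n_{j+1}/n_j\to1$, we may assume that $n$ ends a block. Lemma 9(a) and Doob's inequality give
$$\|R_{n_j}\|_2+\|R_{n_{j+1}}\|_2=O(n_j^{3/4})=o(L_j),\qquad\Big\|\max_{n_j\le k\le n_{j+1}}|S_k-S_{n_j}|\Big\|_2=o(\sqrt{n_j}).\tag{10}$$

Define $(x_j,y_j)$ by $x_j-y_j=S_{n_j}$ and $\min\{x_j,y_j\}=\sqrt{n_j}\,\eta(|S_{n_j}|/\sqrt{n_j})$. By homogeneity, $J(x_j,y_j)$ equals the deterministic number $J_j=h\,n_j^{-(\delta+1)/2}$. Lemma 3 and the central limit theorem give
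$$\mathbb Eg(x_j,y_j)\sim\Psi(b)\,n_j^{-\delta/2},\qquad\mathbb E(x_j+y_j)\sim b\sqrt{n_j}.\tag{11}$$
The $L^2$ norms of these two variables have the same orders as their means.

Both partial derivatives of $g$ are negative, and at $(x_j,y_j)$ they sum to $-J_j$. So the tangent plane of $g$ at that point is at least
$$\ell_j(x,y)=g(x_j,y_j)-\tfrac12J_j\,(x+y-x_j-y_j)-\tfrac12J_j\,|x-y-S_{n_j}|.$$

*Fixed costs.* In (9), take $\theta_1=0$, and take $\theta_k=\theta(x_j,y_j)$ throughout block $j$. By (5), $\theta_k\le\sqrt{2h/n_j}$. By (8) and (10), block $j$ contributes at least $-o(L_jn_j^{-1/2})$ to the second term of (9). That term is thus at least $-o(\sqrt n)$.

The convex function $H_{\theta_k}$ has the same value and gradient as $g_F$ at $(x_j,y_j)$, so $H_{\theta_k}\ge\ell_j$. Sum the three terms of $\mathbb E\ell_j(X_{k-1},Y_{k-1})$ over $k$.

- The first sums to $(2\Psi_F(b)+o(1))\sqrt n$, by (11).
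- The second sums to at least $-o(\sqrt n)$, by (11) and Lemma 9(b) with $h_k=J_j$ on block $j$.
- The third sums to $o(\sqrt n)$, by (10).

Hence $\Gamma_n\ge(\Psi_F(b)-o(1))\sqrt n$.

*Redrawn costs.* Since $g_R$ is convex, we may replace $1/(xy)$ by $\ell_j(x,y)$ in (3). Block $j$ contains $M_j=(L_j+R_{n_j}-R_{n_{j+1}})/2$ matches, and $\|M_j-L_j/2\|_2=o(L_j)$. By (10), (11) and the Cauchy–Schwarz inequality, its contribution is at least
$$\big(\tfrac12\Psi_R(b)-o(1)\big)\frac{L_j}{n_j}-\frac{J_j}4\sum_{k\in\text{block }j}\big(2\,\mathbb EV_k-b\sqrt k\big).$$
By Lemma 9(b), the subtracted terms add up to at most $o(\log n)$. Hence $\Gamma_n\ge(\frac12\Psi_R(b)-o(1))\log n$. ∎

## Appendix B. Proof of Theorem 5

Rescale costs so that $\underline\lambda=1$. Under $\mathtt{CS}_r$, all head counts are determined by the walk $(S_k)$. Let $\mathcal E_n$ be the event that
$$|S_j-S_k|\le\sqrt{|j-k|}\,\log n\quad\text{for all }0\le j,k\le2n.$$
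By Hoeffding's inequality, $\mathbb P(\mathcal E_n^c)$ decays faster than any power of $n$. Put $L=\lceil n^{1/10}\rceil$ and $m_n=\min\{X_n,Y_n\}=N_n-A_n$.

**Lemma 10.** *The schedule $\mathtt{CS}_r$ is feasible and makes at most one match per period. Uniformly on $\mathcal E_n$:*

*(a) $m_n\sim r(n)/2$ if $r$ is supercritical, and $m_n=\sqrt n\,\eta(|S_n|/\sqrt n)+(1+o(1))n^{0.49}$ if $r$ is critical;*

*(b) $A_{n+\ell}-A_n\le\frac{1-\rho}2\,\ell+O(\sqrt L\log n)$ for $0\le\ell\le L$.*

*Proof.* In both cases $A_n$ is nondecreasing and at most $N_n$, which gives feasibility.

*Supercritical profiles.* The function $k+f(k)$ is concave, with slopes decreasing to $1/(1-\rho)\ge1$. So $A_n$ increases by at most one at a time. For large $n$, on $\mathcal E_n$, we get $A_n\sim(1-\rho)n/2$ and $m_n=f(A_n)+O(1)$, which gives (a). We also get $A_{n+\ell}-A_n\le1+(1-\rho)(N_{n+\ell}-N_n)$, which gives (b).

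*Critical profiles.* The function $v(k,s)=\sqrt k\,\eta(s/\sqrt k)$ is nondecreasing in $k$, and nonincreasing and 1-Lipschitz in $s$. If an arrival raises $|S_k|$, then $N_k$ is unchanged and $v$ falls by at most one. Otherwise $N_k$ rises by one and $v$ does not fall. Thus $B_{k+1}\le B_k+1$, and $B_1<0$.

Similarly, $B_{n+\ell}-B_n\le\ell/2+\frac32|S_{n+\ell}-S_n|$. Together with $A_n\ge B_n-1$, this gives (b).

For (a), work on $\mathcal E_n$ with $n$ large. If $k\le n-3\sqrt n\log n$, then $N_n-N_k\ge\sqrt n\log n$, so $B_k\le B_n$. For the remaining $k\le n$,
$$B_k-B_n\le|S_n-S_k|+(\sqrt n-\sqrt k)\Big(\eta(0)+\frac{|S_k|}{\sqrt n}\Big)+n^{0.49}-k^{0.49}=O(n^{1/3}).$$
Hence $A_n=B_n+O(n^{1/3})$, which gives (a). ∎

**Waiting time.** We have $R_n=|S_n|+2m_n$. Lemmas 3 and 10(a), with the central limit theorem, give $\mathbb ER_n\sim r(n)$. By (1), $\operatorname{wait}(T)\sim\int_0^Tr$.

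**Matching cost.** The main step is an estimate for a short block of periods.

**Lemma 11.** *Condition on a walk in $\mathcal E_n$, and write $(x,y,m)=(X_n,Y_n,m_n)$. The expected cost incurred in periods $n+1,\dots,n+L$ is at most $(1+o(1))L/(2xy)$ under (R). Under (F) it is at most*
$$\frac L2\int_0^\infty\big(e^{-ux}+e^{-uy}-1-\rho\big)^+du+O\Big(\frac Lm\,n^{-0.04}\Big).$$

*Proof.* By Lemma 10, for large $n$ we have $m\ge n^{0.49}/2$, and the block contains at most $(\frac12+o(1))L$ matches. Under (R), each has mean cost at most $1/((x-L)(y-L))$, which proves the claim.

Assume (F) from now on, and put $U=(\log n)^2/m$.

*Step 1: Candidates.* Call the agents waiting at the end of period $n$ *old*. For each agent $k\in(n,n+L]$, let $k^*$ be the old agent on the opposite side with the least cost to $k$, whether or not $k^*$ is still present when $k$ arrives. Call $\{k,k^*\}$ a *candidate*, and denote its cost by $\zeta_k$.

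Given the costs among the first $n$ agents, the pairs $(k^*,\zeta_k)$ are independent. If $k$ is a client, then $\mathbb P(\zeta_k\le u)\ge1-e^{-uy}$, and each old provider equals $k^*$ with probability at most $\overline\lambda/y$. If $k$ is a provider, the same holds with the sides exchanged.

Call the block *clean* if the following two conditions hold:

1. The agents $k^*$ are distinct, and each $k^*$ is still waiting when $k$ arrives.
2. No couple of cost at most $U$ joins members of two different candidates.

*Step 2: The block is clean with probability $1-O(L^2U)$.* Given the costs among the first $n$ agents, $k^*$ is independent of the earlier candidates and of the matches made before $k$ arrives. These exclude at most $2L$ old agents. So condition 1 fails with probability $O(L^2/m)$.

For condition 2, fix two new agents $k\ne l$, and consider only pairs on opposite sides. By independence, each of $\{k,l\}$, $\{k,l^*\}$ and $\{k^*,l\}$ costs at most $U$ with probability at most $\overline\lambda U$.

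It remains to treat $\{k^*,l^*\}$. If a client $i$ and a provider $j$ are both old, then raising $w_{ij}$ changes no decision up to period $n$. So, given all other costs, the event that both are old is increasing in $w_{ij}$. Hence
$$\mathbb P(i,j\text{ old},\ w_{ij}\le U)\le\overline\lambda U\,\mathbb P(i,j\text{ old}).$$
Summing over $i,j$, at most $\overline\lambda Uxy$ old couples on average cost at most $U$. Each equals $\{k^*,l^*\}$ with conditional probability at most $\overline\lambda^2/(xy)$. A union bound over $k,l$ completes this step.

*Step 3: Counting expensive matches.* Fix $u\le U$. Let $a_\ell=A_{n+\ell}-A_n$, and let $c_\ell$ count the agents $k\in(n,n+\ell]$ with $\zeta_k\le u$. We claim that a clean block contains at most $\max_{0\le\ell\le L}(a_\ell-c_\ell)$ matches of cost above $u$.

Suppose that the last such match occurs in period $n+\ell$. Just before it, no waiting couple costs at most $u$. So each of the $c_\ell$ candidates of cost at most $u$ has already lost a member. The match that first broke up such a candidate cost at most $u$, because the candidate itself was then available. In a clean block, no such match touches two candidates. Thus at least $c_\ell$ of the block's first $a_\ell$ matches cost at most $u$, which proves the claim.

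Given the costs among the first $n$ agents, $c_\ell$ is a sum of independent indicators. On $\mathcal E_n$, its mean is at least
$$\ell\,\big(1-\tfrac12e^{-ux}-\tfrac12e^{-uy}\big)-\sqrt L\log n.$$
By Lemma 10(b), Doob's inequality and Step 2, the expected number of matches of cost above $u$ is therefore at most
$$\tfrac L2\big(e^{-ux}+e^{-uy}-1-\rho\big)^++O\big(\sqrt L\log n+L^3U\big).\tag{12}$$

*Step 4: Integration.* The cost of the block is the integral, over $u>0$, of the number of matches of cost above $u$. On $[0,U]$ we use (12). Its error term integrates to
$$\frac Lm\cdot O\Big(\frac{(\log n)^3}{\sqrt L}+\frac{L^2(\log n)^4}m\Big)=O\Big(\frac Lm\,n^{-0.04}\Big).$$
A match in period $k$ costs at most $\xi_k$, since agent $k$ is available. Given the past, $\xi_k$ is exponential with rate at least $m-L\ge m/2$. So the range $u>U$ contributes at most $(2L/m)e^{-(\log n)^2/2}$. ∎

We now finish the proof of Theorem 5. Divide the periods into consecutive blocks $(n,n+L]$. Given any walk, each match has mean cost at most 1, because the newest agent is available and has fresh costs. So the initial blocks and the events $\mathcal E_n^c$ contribute $O(1)$ in total.

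The bounds in Lemma 11 decrease in $x$ and $y$, so we may insert the lower bounds of Lemma 10(a). For supercritical $r$, note that
$$\int_0^\infty(2e^{-um}-1-\rho)^+du=\frac{\kappa(\rho)}m.$$
A block thus costs at most $(1+o(1))\kappa(\rho)L/r(n)$ under (F), and at most $(2+o(1))L/r(n)^2$ under (R).

For critical $r$, the error term under (F) is $O(Ln^{-0.53})$. In both versions, a block therefore costs at most
$$(1+o(1))\,\tfrac L2\,n^{-\delta/2}\,\mathbb EG\big(|S_n|/\sqrt n\big)\sim\tfrac L2\,n^{-\delta/2}\,\Psi(b).$$
Summing over blocks gives $\Gamma_n\le(1+o(1))\mathcal F_r(n/2)+O(1)$ in all four cases.

Finally, let $n=\lceil2(1+\varepsilon)A/(1-\rho)\rceil$. For large $A$ we have $A_n\ge A$ on $\mathcal E_n$, so $\operatorname{cost}(A)\le\Gamma_n+A\,\mathbb P(\mathcal E_n^c)$. If $\rho=0$, then $\mathcal F_r(n/2)\le(1+\varepsilon+o(1))\mathcal F_r(A)$ by concavity of $\mathcal F_r$. If $\rho>0$, then $\mathcal F_r(n/2)=\mathcal F_r(A)+O(1)$. Letting $\varepsilon\downarrow0$ completes the proof. ∎

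## References

Akbarpour, M., S. Li and S. Oveis Gharan (2020). Thickness and information in dynamic matching markets. *Journal of Political Economy* 128, 783–815.

Anderson, R., I. Ashlagi, D. Gamarnik and Y. Kanoria (2017). Efficient dynamic barter exchange. *Operations Research* 65, 1446–1459.

Baccara, M., S. Lee and L. Yariv (2020). Optimal dynamic matching. *Theoretical Economics* 15, 1221–1278.

Barabási, A.-L. (2005). The origin of bursts and heavy tails in human dynamics. *Nature* 435, 207–211.

Blanchet, J. H., M. I. Reiman, V. Shah, L. M. Wein and L. Wu (2022). Asymptotically optimal control of a centralized dynamic matching market with general utilities. *Operations Research* 70. arXiv:2002.03205.

Formentin, M. and J. M. Swart (2015). The limiting shape of a full mailbox. arXiv:1511.04261.

Linusson, S. and J. Wästlund (2004). A proof of Parisi's conjecture on the random assignment problem. *Probability Theory and Related Fields* 128, 419–440.

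Liu, J., H. Zhang and J. Zhang (2026). When to match: a cost-balancing principle for dynamic markets. arXiv:2601.21858.

Mertikopoulos, P., H. H. Nax and B. S. R. Pradelski (2020). Quick or cheap? Breaking points in dynamic markets. arXiv:2001.00468. A later version appeared in the *Journal of Mathematical Economics* (2024). Our comparisons and statement numbers refer to the arXiv version.

Nair, C., B. Prabhakar and M. Sharma (2005). Proofs of the Parisi and Coppersmith–Sorkin random assignment conjectures. *Random Structures & Algorithms* 27, 413–444.
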